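\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Small monotone perturbations of random walks]{Small monotone perturbations that reverse recurrence and transience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random walk in a changing environment takes each step according to the current edge conductances.
Amir, Benjamini, Gurel-Gurevich and Kozma conjectured that deterministic, monotone and bounded changes cannot affect recurrence or transience, and this was recently proved for increasing conductances.
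We show that for decreasing conductances it fails even under arbitrarily small perturbations.
On suitable bounded-degree graphs, lowering each unit conductance at most once, by at most $\epsilon$, turns a recurrent walk into a transient one, or a transient walk into a recurrent one.
In these examples only $\exp(\delta^{-1-o(1)})$ edges change by more than $\delta$.
Conversely, if at most $\exp(\delta^{-b})$ edges do so for some $b<1/2$, then recurrence and transience are preserved on every network.
\end{abstract}

\maketitle

\section{Introduction}

The random walk on an infinite network is either recurrent or transient, and this \emph{type} is hard to disturb: it survives multiplying the conductances by any factors bounded away from $0$ and $\infty$. Much less is clear if the conductances are altered while the walk is under way.

Let $G=(V,E)$ be an infinite, connected, locally finite graph, and let $c_t:E\to(0,\infty)$ for $t=0,1,\ldots$ be a deterministic sequence of conductances. The \emph{random walk in the changing environment} $(c_t)$ is the Markov chain given by
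\[ \P(X_{t+1}=y\mid X_t=x)=\frac{c_t(xy)}{\pi_t(x)}\,,\qquad \pi_t(x)=\sum_{z\sim x}c_t(xz)\,.\]
It is \emph{recurrent} if almost surely (a.s.) it visits every vertex infinitely often, and \emph{transient} if a.s.\ it visits every vertex finitely often. We measure the size of the perturbation by
\[ \delta_e=\frac1{c_0(e)}\sum_{t\geq0}|c_{t+1}(e)-c_t(e)|\,,\qquad N(\delta)=\#\{e:\delta_e>\delta\}\,.\]

Amir, Benjamini, Gurel-Gurevich and Kozma~\cite{ABGK} showed that bounded oscillating conductances can change the type of the half-line, and that monotone ones can change the type of $\Z^2$ if they may react to the position of the walk. They conjectured \cite[Conjecture 7.1]{ABGK} that a deterministic monotone environment can do neither. For $c_t\uparrow c_\infty<\infty$, the conjecture says that the walk is recurrent if $c_\infty$ is, and transient if $c_0$ is. For $c_t\downarrow c_\infty$, it says that the walk is transient if $c_\infty$ is, and recurrent if $c_0$ is and $c_\infty\geq\alpha c_0$ for some $\alpha>0$. They proved all four statements on the half-line and two of them on trees. Related conjectures for growing graphs were made by Dembo, Huang and Sidoravicius~\cite{DHS}, and cases with regular geometry were treated in~\cite{DHMP,DHZ}.

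The two increasing statements were recently proved on all graphs by Li and Park~\cite{LP}; see also Moumeni~\cite{Moumeni}. The paper~\cite{LP}, which also discusses the decreasing statements, is the closest earlier work, and we claim no priority for the failure of those statements at \emph{some} value of $\alpha$. Our subject is the weakest form of the conjecture, in which $\alpha$ is as close to $1$ as one likes, or $c_\infty/c_0$ even tends to $1$ at infinity. Some degree of smallness is known to suffice: Park and Ray~\cite{PR} proved that the type is preserved under summability assumptions on the changes of the resistances, even for environments that react to the walk.

In Section~\ref{sec-rec} we show that no uniform bound on the $\delta_e$ suffices. As far as we know, this is the first example with $\alpha$ arbitrarily close to $1$.

\begin{maintheorem}\label{thm-1}
For every $\epsilon>0$ there are a recurrent graph $G$ with degrees at most $4$, a starting vertex, and deterministic non-increasing conductances with $c_0\equiv1$, such that the walk in the environment $(c_t)$ is transient. Each edge changes at most once, $\delta_e\leq\epsilon$ for all $e$, and for some $C=C(\epsilon)$,
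\begin{equation}\label{eq-count}
N(\delta)\leq\exp\big(C\delta^{-1}\log^4(1/\delta)\big)\quad\mbox{ for all $0<\delta\leq\tfrac12$}\,.
\end{equation}
\end{maintheorem}

The aim of making the position of the walk predictable comes from the explicit expanders with cutoff of Lubetzky and Sly~\cite{LS}. They attach stretched trees to a part of the graph that carries almost all of the mass. The law of the walk at a given time is then the answer to a hitting problem, which can be tuned by stretching edges. They use this to prescribe when the walk mixes. We use traps with well-separated time scales to let a deterministic environment know where the walk may be. A stretched tree emptied in depth-first order then compounds a change of size $\epsilon$ over its levels, and a cyclic cover of the tree converts the gain into directed motion. The outcome is a finite network that conducts almost no current and yet carries the walk from one terminal to the other.

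Arranging the same networks differently, in Section~\ref{sec-tra}, reverses the type in the other direction.

\begin{maintheorem}\label{thm-2}
Theorem~\ref{thm-1} also holds with a transient graph $G$ and a recurrent walk.
\end{maintheorem}

Finally, in Section~\ref{sec-stable} we show that the stretched-exponential growth in~\eqref{eq-count} cannot be avoided. For deterministic environments, this replaces summability of the changes by a merely polylogarithmic decay. Neither monotonicity nor bounded degree is needed.

\begin{maintheorem}\label{thm-3}
Let $(c_t)$ be a deterministic environment on an infinite, connected, locally finite graph, with $\delta_e<1$ for all $e$. If for some $b<\frac12$ we have $N(\delta)\leq\exp(\delta^{-b})$ for all small $\delta$, then the walk is recurrent when $c_0$ is recurrent and transient when $c_0$ is transient.
\end{maintheorem}

\section{Constructions that reverse the type}

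We use standard facts on electrical networks, for which see~\cite[Chapter 2]{LyP}. For a walk on a fixed network stopped on a set $F$, the \emph{exposure} $U(x)$ is the expected number of steps taken from $x$, divided by the total conductance at $x$. An edge $xy$ of resistance $r$ is crossed from $x$ to $y$ an expected $U(x)/r$ times. If the walk starts at $x_0$, then $U(x)$ is at most each of the effective resistances $R(x\leftrightarrow F)$ and $R(x_0\leftrightarrow F)$.

\subsection{Proof of Theorem~\ref{thm-1}: a transient walk on a recurrent graph}\label{sec-rec}

We first work in an idealized model, in which vertices can hold the walk until they are told to let it go. At the end we convert this model into an actual walk on a graph of degree at most $4$.

A \emph{schedule} on a network assigns to each vertex $v$ a \emph{release stage} $s(v)\geq1$. The vertex is \emph{sticky} in the stages $k<s(v)$. The schedule may also increase the resistances of some edges, once each, at the beginning of specified stages $k\geq2$. In stage $k$, the \emph{staged walk} continues from its current position as the random walk with the current resistances, until it stands at a sticky vertex. It takes no steps if it is already at one.

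Fix $\epsilon,\eta\in(0,\frac12]$, let $\beta$ be the power of $2$ in $[16/\epsilon,32/\epsilon)$, and put
\[ \Lambda=1+\epsilon\,,\qquad \kappa=\frac{\Lambda-1}{\Lambda+1}\,,\qquad \xi=(\eta^3/48)^2\,.\]
The following finite network depends on three more parameters $J,K,\rho$, specified below.

\begin{enumerate}[\quad 1.]
\item \emph{A stretched tree.} Let $\cT$ be the $\beta^2$-ary tree of depth $J$. The edge joining a vertex $v$ of depth $|v|\geq1$ to its parent has resistance $\beta^{|v|}$. If $v$ is a leaf, this edge consists of two parallel edges $e_v^+,e_v^-$, each of resistance $2\beta^J$.

\item \emph{The base.} Take a path $a_1,\ldots,a_{K+1}$ of unit resistances, and regard $a_{i+1}$ as the parent of $a_i$. For each $i\leq K$ attach a copy $\cT_i$ of $\cT$ with root $a_i$. Join $a_1$ to one more vertex $*$ by an \emph{exit edge} of resistance $\rho$.

\item \emph{The schedule.} In stage $1$ all vertices except $*$ are sticky. Each further stage releases one vertex. First come the vertices of $\cT_1$ in depth-first order, each before its descendants, then those of $\cT_2,\ldots,\cT_K$. The last stage releases $a_{K+1}$. When a non-leaf vertex of $\cT_i$ is released, the resistance of the edge to its parent is multiplied by $\Lambda$. When a leaf $v$ is released, this is done to $e_v^-$ only.

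\item \emph{The shifts.} The \emph{reference walk} is the staged walk on the base, started at $a_1$ and stopped at $*$, with the exit edge absent until the last stage. For $v\in\cT_i$, let $w_v$ be the probability that it is at $v$ when $v$ is released. (We will see that this does not depend on $i$.) With $M=(2\beta)^J$, set
\[ h_v=\beta^{|v|}w_v\,,\quad \lambda_v=\lceil Mh_v\rceil\,,\quad \mu=\kappa K\!\!\sum_{v\text{ leaf of }\cT}\!\!\lambda_vw_v\,,\quad L=\lceil\mu\rceil\,.\]

\item \emph{The cyclic cover.} Replace each vertex $x\neq *$ by the vertices $(x,z)$, one for each \emph{sheet} $z\in\Z/2L\Z$. Replace $e_v^\pm$ by the edges from $(v,z)$ to $(p,z\pm\lambda_v)$, where $p$ is the parent of $v$. Replace the exit edge by edges from $(a_1,z)$ to a \emph{terminal} $A$ for $0\leq z<L$, and to a terminal $B$ for $L\leq z<2L$. Replace every other edge $xy$ by the edges $(x,z)(y,z)$. Resistances and the schedule are inherited from the base, and the terminals are never sticky.
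\end{enumerate}
Let $J$ be the least positive integer such that
\begin{equation}\label{eq-J}
56(J+1)\kappa^{-2}(1+\epsilon/5)^{-J}\leq\xi^2\,,
\end{equation}
let $K=\lceil(2\beta^2)^J/\xi\rceil$, and let $\rho$ be the power of $2$ in $[K/\xi,2K/\xi)$.

We start with the amplification along the tree. Put $\theta_-=1+\frac34\epsilon$ and $\theta_+=1+\frac98\epsilon$, and note that $\theta_-^2/\theta_+\geq1+\epsilon/5$. Let $H_v\geq1$ be the sum of $h_u$ over the path from the root of $\cT$ to $v$, endpoints included. From now on, $\sum_v$ denotes a sum over the leaves of $\cT$.

\begin{lemma}\label{lem-amp}
Every leaf has $w_v\geq(2\beta^2)^{-J}$, and
\[ \sum_v h_vw_v\geq\theta_-^J\,,\qquad \sum_v h_vw_vH_v\leq(J+1)\theta_+^J\,.\]
\end{lemma}

\begin{proof}
When $a_i$ is released, it is the only sticky vertex that the walk can have reached. Hence $w_{a_i}=1$, and the trees $\cT_1,\ldots,\cT_{i-1}$ form a dead end without sticky vertices from then on.

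Let $u\in\cT_i$ have depth $j<J$. While the subtree of $u$ in $\cT_i$ is being released, nothing outside it changes. Let $R_u$ be the effective resistance during this period between $u$ and the sticky vertices outside that subtree. Then $R_{a_i}=\Lambda$, and otherwise $\Lambda\beta^j\leq R_u\leq\Lambda\beta^j+R_p$, where $p$ is the parent of $u$. By induction,
\[ b_u:=\frac{\beta^{j+1}}{R_u}\in\Big[\frac{\beta-1}\Lambda,\frac\beta\Lambda\Big]\,.\]

Let $u'$ be the $n$-th child of $u$ counted from the end of the order. The walk can be at $u'$ when $u'$ is released only if it was at $u$ when $u$ was released. Between these two releases, each departure from $u$ does one of three things. It enters one of the last $n$ children, with weight $\beta^{-j-1}$ each, and is held there. Or it reaches a sticky vertex outside the subtree of $u$, with weight $1/R_u$, and is held there. Or it returns to $u$. Therefore
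\begin{equation}\label{eq-rec}
w_{u'}=\frac{w_u}{n+b_u}\,,\qquad h_{u'}=\frac{\beta h_u}{n+b_u}\,.
\end{equation}
This does not depend on $i$, and $n+b_u\leq2\beta^2$ gives the bound on $w_v$.

Write $b=b_u$. Comparing sums with integrals, and using $\Lambda\leq\frac32$ and $\beta\geq16/\epsilon$, we get
\begin{align*}
\sum_{n=1}^{\beta^2}\frac{\beta}{(n+b)^2}&\geq\frac\beta{b+1}-\frac1\beta\geq\Lambda-\frac{\Lambda^2+1}\beta\geq\theta_-\,,\\
\sum_{n\geq1}\frac{\beta}{(n+b)^2}&\leq\frac\beta b\leq\Lambda+\frac2\beta\leq\theta_+\,,\qquad
\sum_{n\geq1}\frac{\beta^2}{(n+b)^3}\leq\frac{\theta_+^2}2\leq\theta_+\,.
\end{align*}
By~\eqref{eq-rec}, passing from a vertex to the sum over its children thus multiplies $hw$ by a factor in $[\theta_-,\theta_+]$, and multiplies $h^2w$ by at most $\theta_+$. The lower bound in the lemma follows. For the upper bound,
\[ \sum_v h_vw_vH_v\leq\sum_{j=0}^J\theta_+^{J-j}\sum_{|u|=j}h_u^2w_u\leq(J+1)\theta_+^J\,.\qedhere\]
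\end{proof}

In particular $Mh_v\geq1$ for every leaf, so $Mh_v\leq\lambda_v\leq2Mh_v$. It follows that $\mu\geq\kappa KM\theta_-^J\geq1/\xi$. Since $\beta^{-J}h_v^2=h_vw_v$, Lemma~\ref{lem-amp} and~\eqref{eq-J} give
\begin{equation}\label{eq-key}
\frac{14K^2}{\xi}\sum_v\beta^{-J}\lambda_v^2H_v\leq\frac{56K^2M^2(J+1)\theta_+^J}{\xi}\leq\xi\mu^2\,.
\end{equation}

\begin{claim}\label{clm-exposure}
For the reference walk, the exposure of $a_1$ summed over all stages but the last is at most $\Lambda K$. For a leaf $v$ of any $\cT_i$, the expected total number of crossings of $e_v^+$ and $e_v^-$ is at most $14K\beta^{-J}H_v/\xi$.
\end{claim}

\begin{proof}
Let $U$ denote exposure summed over all stages but the last, so that $U(a_{K+1})=0$. Let $u\in\cT_i$ have parent $p$. No step is taken from $u$ before its release. After the release, the resistance between $u$ and $p$ is constant and at most $\Lambda\beta^{|u|}$. Moreover, the walk is at $a_{K+1}$ when the last stage begins, so the expected net number of crossings from $u$ to $p$ between the release and that time is $w_u$. Hence $U(u)\leq U(p)+\Lambda h_u$.

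Summing along paths gives $U(a_1)\leq\Lambda K$, and shows that $U$ is at most $\Lambda(K+H_v)\leq3KH_v$ at a leaf $v$ and at its parent. In the last stage every exposure is at most $R(a_{K+1}\leftrightarrow *)=\rho+\Lambda K\leq4K/\xi$. The total conductance of $e_v^+$ and $e_v^-$ is at most $\beta^{-J}$, so the expected number of crossings is at most $\beta^{-J}(6KH_v+8K/\xi)$.
\end{proof}

A crossing of $e_v^\pm$ towards the parent changes the sheet by $\pm\lambda_v$, and a crossing towards the leaf changes it by $\mp\lambda_v$. Let $Z\in\Z$ be the sum of these changes along the reference walk. The next lemma says that the walk makes half a turn around the cover.

\begin{lemma}\label{lem-turn}
We have $\E|Z-L|\leq3\sqrt\xi\,L$.
\end{lemma}

\begin{proof}
Condition on the sequence of vertices visited in each stage. The choices between parallel edges are then independent. Before the release of a leaf $v$, a crossing changes the sheet by $0$ on average. After it, the mean change is $\kappa\lambda_v$ towards the parent and $-\kappa\lambda_v$ towards the leaf. The net number of crossings towards the parent after the release is the indicator $I_v$ that the walk was at $v$ when $v$ was released. So the conditional mean of $Z$ is $Y_1+\cdots+Y_K$, where $Y_i$ is the sum of $\kappa\lambda_vI_v$ over the leaves of $\cT_i$.

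The $Y_i$ are independent, since the walk is surely at $a_i$ when $a_i$ is released. They have mean $\mu/K$, and by Lemma~\ref{lem-amp} they lie between $0$ and $(2\beta^2)^J\mu/K$. The variance of their sum is thus at most $(2\beta^2)^J\mu^2/K\leq\xi\mu^2$.

Each crossing at $v$ adds at most $\lambda_v^2$ to the conditional variance of $Z$. By Claim~\ref{clm-exposure} and~\eqref{eq-key}, the expectation of this variance is at most $\xi\mu^2$. Altogether $\E(Z-\mu)^2\leq2\xi\mu^2$, and it remains to note that $0\leq L-\mu\leq1\leq\xi L$.
\end{proof}

The total conductance at each terminal is $L/\rho$. The effective conductance between the terminals is far smaller.

\begin{lemma}\label{lem-cond}
In every stage, the effective conductance between $A$ and $B$ is at most $6\sqrt\xi\,L/\rho$.
\end{lemma}

\begin{proof}
By Rayleigh monotonicity it suffices to consider the initial resistances. Let $\ell=\lceil\sqrt\xi L\rceil\leq2\sqrt\xi L$. Let $\phi:\Z/2L\Z\to[0,1]$ equal $1$ on $[L,2L)$, drop linearly to $0$ in $\ell$ steps on both sides of this arc, and vanish elsewhere. By Cauchy--Schwarz, $\sum_z(\phi(z+\lambda)-\phi(z))^2\leq2\lambda^2/\ell$ for each integer $\lambda$.

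Take the test function with $f(A)=0$, $f(B)=1$ and $f(x,z)=\phi(z)$. Only the leaf edges and the edges at $A$ contribute to its Dirichlet energy, which is therefore at most
\[ \frac{2\sigma}\ell+\frac{2\ell}\rho\,,\qquad\mbox{ where }\sigma=K\sum_v\beta^{-J}\lambda_v^2\,.\]
Since $\rho\leq2K/\xi$, we get $\sigma\rho\leq\xi L^2$ from~\eqref{eq-key}, and the lemma follows.
\end{proof}

We collect these properties in a single statement, and call the network it provides an \emph{$(\epsilon,\eta)$-valve}.

\begin{corollary}\label{cor-valve}
For $\epsilon,\eta\in(0,\frac12]$ there is a finite connected network with terminals $A,B$ and a schedule with finitely many stages, with the following properties. The terminals have degree $1$, all degrees are at most $3$, the initial resistances are integer powers of $2$, no vertex is sticky in the last stage, and:
\begin{enumerate}[\rm(a)]
\item The effective conductance between $A$ and $B$ is always at most $\eta$.
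\item Attach external edges of total conductance at most $1/\eta$ at each terminal, and start the staged walk at either terminal in stage $1$. With probability at least $1-\eta$, it reaches the other terminal for the first time during the last stage, without having used an external edge.
\item At most $\Gamma=\exp\big(C\epsilon^{-1}\log^2\frac1{\epsilon\eta}\big)$ edges change, where $C$ is an absolute constant. Their initial resistances lie in $[1/\Gamma,\Gamma]$ and get multiplied by $1+\epsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
Multiply all resistances of the cover by a power of $2$ so that the total conductance at each terminal lies in $[4\eta^{-2},8\eta^{-2}]$. Lemma~\ref{lem-cond} and the choice of $\xi$ give (a). By~\eqref{eq-J} we have $J=O(\epsilon^{-1}\log\frac1{\epsilon\eta})$, while $K,M,L,\rho$ are bounded by a fixed power of $\beta^J/\eta$. This gives (c).

For (b) we may assume that the external conductance is exactly $1/\eta$, since lowering it only makes the external edges less likely at each visit. The symmetry $z\mapsto z+L$ lets us start at $A$. With probability at least $1-\eta/4$ the first step goes to some $(a_1,z_0)$, and then $z_0$ is uniform on $[0,L)$. Until it reaches a terminal, the walk projects to the staged walk on the base, independently of $z_0$. By Claim~\ref{clm-exposure}, this projection can be coupled with the reference walk so that they agree except with probability $\Lambda K/\rho\leq2\xi$. Given $Z$, the sheet $z_0+Z$ lies outside $[L,2L)$ with probability at most $|Z-L|/L$. By Lemma~\ref{lem-turn}, the event in (b) fails with probability at most $\eta/4+2\xi+3\sqrt\xi\leq\eta/2$.

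It remains to reduce the degrees. Replace every vertex by a path with one vertex per incident edge, all having the release stage of the original vertex. Extend each of the two terminal paths by one more vertex, which becomes the new terminal. Give all new edges resistance $2^{-q}$. This preserves (c), and it preserves (a) by Rayleigh monotonicity. As $q\to\infty$, a walk moving on one of these paths visits all of it before leaving with probability tending to $1$, and the probabilities with which it leaves through the various edges tend to the original transition probabilities. The event in (b) is a countable disjoint union of events that specify a finite sequence of original edges and their stages. By Fatou's lemma, its probability is at least $1-\eta$ for large $q$.
\end{proof}

We now build an infinite network $\cN$. Let $\epsilon\leq1$ be as in Theorem~\ref{thm-1} and put $\epsilon_n=2^{-n-2}\epsilon$. For $n\geq1$ take an $(\epsilon_n,2^{-n})$-valve with terminals $A_n,B_n$, and join $B_{n-1}$ to $A_n$ by a unit resistance, where $B_0=o$ is a new vertex. Each of these unit edges separates $o$ from infinity, so $\cN$ is recurrent.

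Run the schedules of the valves one after another, and call the stages of the $n$-th valve \emph{phase $n$}. Before phase $n$, that valve is as in its first stage, except that $A_n$ is also sticky. In the last stage of phase $n$ the first $n$ valves have no sticky vertices. Hence, from any initial vertex and stage, the walk begins phase $n$ at $A_n$ for all large $n$. By (b), with probability at least $1-2^{-n}$ it then stays in the valve until it reaches $B_n$ in the last stage. By (a), it next hits $A_{n+1}$ before $A_n$ with probability at least $1-2^{-n}$. So it visits $o$ during phase $n$ with probability at most $2^{1-n}$. By Borel--Cantelli, it a.s.\ visits $o$ finitely often.

\medskip

The last step is to dispense with sticky vertices. Here, somewhat as in~\cite{LS}, heavy trees hold the walk, and stretched edges set the hitting probabilities.

\begin{lemma}\label{lem-real}
Let $\cN$ be an infinite connected network with degrees at most $3$, whose resistances $r(e)$ are integer powers of $2$. Consider a schedule on $\cN$ that multiplies some resistances by factors $1+\epsilon(e)\leq\frac54$, such that in each stage the non-sticky vertices form finite components. Suppose that, from every initial vertex and stage, the staged walk a.s.\ visits a given vertex $o$ finitely (respectively, infinitely) often.

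Then there are a graph $G$ with degrees at most $4$, of the same type as $\cN$, and a deterministic environment on $G$ with $c_0\equiv1$, in which the walk from a suitable vertex is transient (respectively, recurrent). Each changing edge $e$ of $\cN$ accounts for at most $\max\{r(e),8/r(e)\}$ edges of $G$, whose conductances are lowered once, by at most $2\epsilon(e)$. No other edge of $G$ changes.
\end{lemma}

\begin{proof}
We first build a network $\cN'$ in which every vertex $x$ has a \emph{size} $n(x)\in\{1,2,4,\ldots\}$, adjacent sizes differ by a factor of at most $2$, and an edge $xy$ has initial conductance $\max\{n(x),n(y)\}$. For an edge $e$ of $\cN$, put $n_e=\max\{1,4/r(e)\}$ and $m_e=r(e)n_e-2\geq2$. For a vertex $v$ of $\cN$, let $c(v)=\sum_{e\ni v}1/r(e)$, and choose $n(v)\geq2^{s(v)+1}c(v)$ with $n(v)\geq n_e$ for all $e\ni v$.

Stretch each edge $e=uv$ into a path whose sizes, from $u$ to $v$ inclusive, are
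\[ n(u),\,n(u),\,\tfrac12n(u),\ldots,\underbrace{n_e,\ldots,n_e}_{m_e\text{ edges}},\ldots,\tfrac12n(v),\,n(v),\,n(v)\,.\]
Each of the two end parts has resistance exactly $1/n_e$, so the path has resistance $(m_e+2)/n_e=r(e)$. To multiply it by $1+\epsilon(e)$, we multiply the $m_e$ middle resistances by $1+\epsilon(e)(m_e+2)/m_e\leq1+2\epsilon(e)$.

To each $v$ with $s(v)\geq2$ attach a \emph{tail}, which is a path of $D(v)$ new vertices with sizes $n(v),2n(v),4n(v),\ldots$. Call $v$ together with its tail the \emph{home} of $v$. An infinite tail has resistance $2/n(v)$. If the tail were infinite, a walk started in the home of $v$ would ever reach another vertex of $\cN$ with probability at most $2c(v)/n(v)\leq2^{-s(v)}$, and otherwise it would eventually remain in the tail.

The walk starts at $o$ and uses the resistances of stage $k$ during the time interval $[T_{k-1},T_k)$, where $T_0=0$. We choose the times and the tail lengths inductively. Suppose that $T_{k-1}$ is known, as is $D(v)$ whenever $2\leq s(v)\leq k$. Let $\cN'_k$ be the fixed network with the resistances of stage $k$, in which all the remaining tails are infinite. These are the tails of the vertices that are sticky in stage $k$. Say that a walk on $\cN'_k$ \emph{succeeds} in time $T$ if by then it has been in the home of a sticky vertex, and if, denoting by $y$ the first such vertex, it has since visited no other vertex of $\cN$ and is in the home of $y$ at time $T$.

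From any starting point a sticky home is reached a.s., so the lower limit of the success probability as $T\to\infty$ is at least $1-2^{-k-1}$. Choose $T_k>T_{k-1}$ so that the probability of success in time $T_k-T_{k-1}$ is at least $1-2^{-k}$ from each of the finitely many vertices within distance $T_{k-1}$ of $o$. Then set $D(v)=T_k+1$ whenever $s(v)=k+1$. The tails that are infinite in $\cN'_k$ all receive lengths above $T_k$. Thus, during $[T_{k-1},T_k]$, the walk on $\cN'$ moves exactly as on $\cN'_k$, and stage $k$ fails with probability at most $2^{-k}$.

Record the successive vertices of $\cN$ that the walk visits, erasing immediate repetitions. Stretching preserves resistances and finite tails are dead ends. So, for a walk on $\cN'_k$ started in the home of $y$, this record from $y$ up to the first sticky vertex has the law of stage $k$ of the staged walk from $y$. If the stage succeeds, this is its entire record, and it ends in the home of the last vertex recorded. Consequently, for each $k$, outside an event of probability $\sum_{j\geq k}2^{-j}$ the record after time $T_k$ can be coupled to agree with a staged walk started in stage $k+1$. Letting $k\to\infty$, the walk on $\cN'$ a.s.\ visits $o$ finitely (respectively, infinitely) often.

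Finally, replace each vertex $x$ of $\cN'$ by the vertices $(x,i)$ with $0\leq i<n(x)$. For each edge $xy$, join $(x,i)$ to $(y,j)$ whenever $i\equiv j$ modulo $\min\{n(x),n(y)\}$. These edges have initial conductance $1$, and they change by the same factor and at the same time as $xy$. Let $G$ be a component of the resulting graph, and start the walk at a vertex over $o$. Each vertex over $x$ has $\max\{n(x),n(y)\}/n(x)$ neighbors over $y$, so the walk on $G$ projects to the walk on $\cN'$. Degrees are at most $4$ over the vertices of $\cN$ and at most $3$ elsewhere. The middle of a stretched edge $e$ lifts to $m_en_e\leq\max\{r(e),8/r(e)\}$ edges.

Since the fibers are finite, $G$ has the type of $\cN'$, which is the type of $\cN$. Since all transition probabilities along edges of $G$ are at least $\frac18$, the set of vertices visited infinitely often is a.s.\ either empty or all of $G$. This completes the proof.
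\end{proof}

Apply Lemma~\ref{lem-real} to the chain of valves. By (c), the $n$-th valve accounts for at most $\exp(C2^nn^4)$ changing edges of $G$, where $C=C(\epsilon)$, and each of them has $\delta_e\leq2\epsilon_n\leq2^{-n}\epsilon$. Only the valves with $2^n<1/\delta$ contribute to $N(\delta)$, which gives~\eqref{eq-count} and proves Theorem~\ref{thm-1}. \qed

\subsection{Proof of Theorem~\ref{thm-2}: a recurrent walk on a transient graph}\label{sec-tra}

We now use the valves as the rungs of a ladder. Take two rays $A_0,A_1,\ldots$ and $B_0,B_1,\ldots$ with $A_0=B_0=o$. Give $A_{n-1}A_n$ conductance $2^n$ and give $B_{n-1}B_n$ conductance $\gamma_n=2^{-n^2}$. For $n\geq1$, join $A_n$ to $B_n$ by an $(\epsilon_n,\eta_n)$-valve, with $\epsilon_n$ as before and $\eta_n=2^{-n-2}\gamma_n$. The first ray has total resistance $1$, so the network is transient. Along the second ray, the resistance from $B_n$ to $o$ is at most $2/\gamma_n$.

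Run the valves in phases as before, now keeping both $A_n$ and $B_n$ sticky until phase $n$. From any initial vertex and stage, the walk begins phase $n$ at $A_n$ or $B_n$ for all large $n$. The external conductance at each of these is less than $1/\eta_n$. So by (b), with probability at least $1-\eta_n$, the walk arrives at the opposite terminal during the last stage of the phase. The rest of the phase is a walk on a fixed network, stopped on $\{A_{n+1},B_{n+1}\}$.

During this walk the exposure of $B_n$ is at most $2/\gamma_n+1$. Hence phase $n$ ends at $B_{n+1}$ with probability at most $\eta_n+3\gamma_{n+1}/\gamma_n$. This is summable, so a.s.\ all but finitely many phases begin on the first ray.

Suppose that phase $n$ begins at $A_n$ and that the walk arrives at $B_n$ as above. By (a), we may replace the $m$-th rung, for each $m\leq n$, by one edge of conductance at most $\eta_m$. Stop the walk when it hits $o$, crosses a rung, or steps to $B_{n+1}$. The exposure of $B_m$ is then at most $2/\gamma_m$, so the probability of stopping elsewhere than at $o$ is at most
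\[ \sum_{m\leq n}\frac{2\eta_m}{\gamma_m}+\frac{2\gamma_{n+1}}{\gamma_n}\leq\frac12+\frac14\,.\]
Thus a phase that begins on the first ray visits $o$ with conditional probability at least $\frac18$. By the conditional Borel--Cantelli lemma, $o$ is a.s.\ visited infinitely often.

Lemma~\ref{lem-real} now applies. Since $\log\frac1{\epsilon_n\eta_n}=O(n^2)$, the $n$-th valve again accounts for at most $\exp(C2^nn^4)$ changing edges, and~\eqref{eq-count} follows as before. \qed

\subsection{Proof of Theorem~\ref{thm-3}: stability under sparser perturbations}\label{sec-stable}

The hypothesis gives $\sup_e\delta_e<1$, so all the $c_t$ are within a constant factor of $c_0$ and have its type. For $j\geq0$ let $E_j=\{e:2^{-j-1}<\delta_e\leq2^{-j}\}$. Then $|E_j|\leq2^{m_j}$ for some integers $0\leq m_j=O(2^{bj})$. The variation remaining at time $s$,
\[ \delta_e(s)=\frac1{c_s(e)}\sum_{t\geq s}|c_{t+1}(e)-c_t(e)|\,,\]
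is at most a constant times $\delta_e$ and tends to $0$ for each $e$. As $b<\frac12$, dominated convergence provides an $s_0$ such that
\begin{equation}\label{eq-small}
\sum_{j\geq0}(m_j+1)^2\max_{e\in E_j}\delta_e(s)\leq\frac1{100}\quad\mbox{ for all $s\geq s_0$}\,.
\end{equation}

Orient the edges arbitrarily and write $df(e)$ for the increment of $f$ along $e$. Let $\cE_t(f,g)=\sum_ec_t(e)\,df(e)\,dg(e)$ and $\cE_t(f)=\cE_t(f,f)$.

\begin{lemma}\label{lem-stable}
Start the walk at $x$ at a time $s\geq s_0$. Let $\tau$ be its exit time from a finite set $D\ni x$, and let $R=R(x\leftrightarrow V\setminus D)$ with respect to $c_s$. Then the expected number of visits to $x$ before $\tau$ is at most $2R\sup_t\pi_t(x)$, and every $f:V\to\mathbb R$ satisfies
\[ |\E f(X_\tau)-f(x)|\leq3\sqrt{R\,\cE_s(f)}\,.\]
\end{lemma}

\begin{proof}
Shift time so that $s=0$, and write $c=c_0$, $\cE=\cE_0$ and $\delta_e=\delta_e(0)$, keeping the sets $E_j$. Thus $c_t(e)=c(e)\big(1-\sum_{1\leq a\leq t}g_e(a)\big)$, where $\sum_a|g_e(a)|=\delta_e\leq\frac1{100}$. Define
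\[ u_t(y)=\frac{\P(X_t=y,\ t<\tau)}{\pi_t(y)}\,,\qquad W_t=\sum_{t'\geq t}u_{t'}\,,\qquad F_t=dW_t\,.\]
The functions $W_t$ are finite, vanish off $D$, and decrease to $0$. Put
\[ S(e)=\max_t|F_t(e)|\,,\qquad \Sigma=\sum_ec(e)\delta_eS(e)^2<\infty\,.\]
The expected increment of $f$ in step $t$ of the stopped walk is $-\cE_t(u_t,f)$. Summing over the steps from $t$ on gives
\begin{equation}\label{eq-identity}
\E\big[f(X_{t\wedge\tau})-f(X_\tau)\big]=\sum_ec(e)\,df(e)\Big(F_t(e)-\sum_ag_e(a)F_{a\vee t}(e)\Big)\,.
\end{equation}

We first bound the quadratic variation of $(F_t)$. Fix times $0=t_0<\cdots<t_q$. Apply~\eqref{eq-identity} with $t=t_i$ and $f=W_{t_{i-1}}-W_{t_i}$. This $f$ is nonnegative and vanishes off $D$, so the left-hand side is nonnegative. We sum over $i$ and examine one edge $e$. Write $y_i=F_{t_i}(e)$ and $Q(e)=\sum_i(y_{i-1}-y_i)^2$. Then
\[ \sum_i(y_{i-1}-y_i)y_i=\tfrac12\big(y_0^2-y_q^2-Q(e)\big)\,.\]
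For a given $a$, let $l$ be the last index with $t_l\leq a$. Splitting the sum at $l$, and using the same identity for the terms with $i>l$, we obtain
\[ \Big|\sum_i(y_{i-1}-y_i)F_{a\vee t_i}(e)\Big|\leq|F_a(e)(y_0-y_l)|+\frac{S(e)^2+Q(e)}2\leq\frac{5S(e)^2+Q(e)}2\,.\]
Hence $\sum_ec(e)(1-\delta_e)Q(e)\leq\cE(W_0)+5\Sigma$, and so
\begin{equation}\label{eq-var}
\sum_ec(e)Q(e)\leq\Omega:=2\cE(W_0)+10\Sigma\,.
\end{equation}
By taking limits, this holds also when $t_q=\infty$, with $F_\infty=0$.

Next we use the dyadic argument of Rademacher and Menshov (see~\cite{KS}). Fix $j$, and for each $e\in E_j$ pick a time at which $|F_t(e)|=S(e)$. List these times as $t'_1\geq\cdots\geq t'_{2^{m_j}}$, with repetitions if needed, and let $t'_0=\infty$. Each $F_{t'_i}$ is a sum of increments of $(F_{t'_k})_k$ over dyadic blocks of indices, with at most one block of each of the $m_j+1$ possible lengths. So $S(e)^2$ is at most $m_j+1$ times the sum of the squared increments at $e$ over all dyadic blocks. Applying~\eqref{eq-var} to the blocks of each length gives
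\[ \sum_{e\in E_j}c(e)S(e)^2\leq(m_j+1)^2\,\Omega\,.\]
By~\eqref{eq-small} we get $\Sigma\leq\Omega/100$, that is, $\Sigma\leq\cE(W_0)/45$.

Now~\eqref{eq-identity} at $t=0$ and Cauchy--Schwarz yield, for every $f$,
\begin{equation}\label{eq-final}
\big|f(x)-\E f(X_\tau)-\cE(W_0,f)\big|\leq\sum_ec(e)\delta_eS(e)|df(e)|\leq\tfrac12\sqrt{\cE(W_0)\cE(f)}\,.
\end{equation}
Taking $f=W_0$ shows that $\cE(W_0)\leq2W_0(x)$, while $W_0(x)^2\leq R\,\cE(W_0)$ by Dirichlet's principle. Therefore $W_0(x)\leq2R$, which is the first assertion, and $\cE(W_0)\leq4R$, which together with~\eqref{eq-final} gives the second.
\end{proof}

Suppose that $c_0$ is transient. Let $D$ increase to $V$ in the lemma. The resistance $R$ stays bounded, so a walk that is at $x$ at a time $s\geq s_0$ makes a finite expected number of further visits there. Hence every vertex is a.s.\ visited finitely often.

Suppose that $c_0$ is recurrent. Fix vertices $o\neq x$ and a time $s\geq s_0$, and let $R'=R(x\leftrightarrow o)$ with respect to $c_s$. By recurrence, for every $\eta>0$ there is a finitely supported $f$ with $f(o)=1$ and $\cE_s(f)\leq\eta$. Apply the lemma with $D=(\operatorname{supp}f\cup\{x\})\setminus\{o\}$. Then $R\leq R'$, $\E f(X_\tau)=\P(X_\tau=o)$ and $|f(x)-1|\leq\sqrt{R'\eta}$. So the walk hits $o$ with probability at least $1-4\sqrt{R'\eta}$. Since $\eta$ is arbitrary, it a.s.\ hits $o$ from any position at any time $s\geq s_0$, and therefore does so infinitely often. This proves Theorem~\ref{thm-3}. \qed

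\section{Concluding remarks and open problems}

\begin{list}{\labelitemi}{\leftmargin=2em}
\item The two monotone cases differ even at the perturbative level. Increasing conductances with a finite limit preserve transience of $c_0$ and recurrence of $c_\infty$ whatever the size of the change~\cite{LP}. Decreasing ones can reverse the type by changes that are uniformly small and vanish at infinity.

\item Let $b_c$ be the supremum of those $b$ for which the condition $N(\delta)\leq\exp(\delta^{-b})$, for all small $\delta$, forces the type to be preserved. Our results give $\frac12\leq b_c\leq1$, and we have not determined its value. The gap comes from the factor $(m_j+1)^2$ in the Rademacher--Menshov argument. If that factor could be replaced by $O(m_j+1)$ for the functions $W_t$, then $b_c=1$.

\item A valve relies on the cycles of the cover. For Theorem~\ref{thm-2} cycles are necessary, since decreasing conductances with a transient limit preserve transience on trees~\cite{ABGK}. We do not know whether the graph in Theorem~\ref{thm-1} can be a tree when $\epsilon$ is small.

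\item The times $T_k$ and the tail lengths in Lemma~\ref{lem-real} are defined inductively, and we have not estimated them. It would be interesting to know how slowly the volume of such an example can grow.
\end{list}

\end{document}
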